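\documentclass{amsart}
\title{Existence and global structure of the duals of conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Lor}{\boldsymbol{L}}
\newcommand{\E}{\mathcal E}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

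\begin{abstract}
Liu, Umehara and Yamada established a duality of conformally flat $n$-manifolds $(n\ge3)$ with singular points, and realized them as frontals in the lightcone, under an admissibility hypothesis. This hypothesis requires the dual to extend smoothly across the singular set. We show that the extension always exists at singular points of rank at least three and at non-degenerate singular points, and that it can fail at rank two in every dimension.

We then study duals with no singular points. Consider a complete simply connected conformally flat manifold of bounded curvature whose Schouten tensor is non-degenerate, with $k$ positive eigenvalues. We prove that
\begin{itemize}
\item if $k\le1$, the manifold is diffeomorphic to $\R^n$,
\item if $k\ge2$, it is homotopy equivalent to $S^k$, and both it and its dual embed conformally as dense domains of $S^n$,
\item its developing map is injective if and only if $k\ne1$.
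\end{itemize}
The main tool is a Liouville theorem in which the sign condition is imposed on the second largest eigenvalue of the Schouten tensor instead of the scalar curvature.
\end{abstract}
\maketitle

\section{Introduction}
Let $Q^{n+1}_+$ and $Q^{n+1}_-$ be the future and past lightcones in Lorentz-Minkowski space $\Lor^{n+2}$, where $n\ge3$. By Brinkmann \cite{Br} and Asperti-Dajczer \cite{AD}, a $1$-connected conformally flat manifold $(M^n,g)$ is a hypersurface in $Q^{n+1}_+$. Such a hypersurface has a dual, found by Izumiya \cite{I}, Espinar-G\'alvez-Mira \cite{EGM} and Liu-Jung \cite{LJ}. The dual metric is $\check g=Ag^{-1}A$, where $A$ is the Schouten tensor of $g$, and it degenerates wherever $A$ does.

Liu, Umehara and Yamada \cite{LUY} therefore allowed singular points from the start, using the coherent tangent bundles of \cite{SUY1}. They proved that the duality is an involution on their `admissible GCF-manifolds', and that these correspond to frontals in $Q^{n+1}_+$, in the hyperbolic space $H^{n+1}$ and in the de Sitter space $S^{n+1}_1$ \cite[Theorems 2.5 and 4.2]{LUY}. Admissibility means that $A$ is non-degenerate on a dense set and that the dual extends smoothly across the singular set. So the existence of the dual at singular points is assumed there. The singular points of $\check g$ were studied further in \cite{SUY2}.

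In this paper, we first prove this existence at every singular point of rank at least three, and at every non-degenerate singular point (Theorem~\ref{thm:ext}). The number three is optimal. Moreover, for the duality to be involutive, it suffices that $A$ have rank at least three on a dense set.

We next ask what it means globally for neither $g$ nor $\check g$ to have singular points. The number $k$ of positive eigenvalues of $A$ is then constant. The definite cases are essentially known: see Epstein \cite{E} for $k=0$, and Kuiper \cite{K}, Currier \cite{C}, Carron-Herzlich \cite{CH} and \cite{EGM} for $k=n$. For complete metrics of bounded curvature, we determine the homotopy type of $M^n$ and decide the injectivity of the developing map for every $k$ (Theorem~\ref{thm:global}). In particular, a closed manifold with a non-singular dual and $k\ge2$ is Kleinian and is conformally equivalent to its dual.

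This rests on a criterion for the injectivity of the developing map (Theorem~\ref{thm:liouville}). Injectivity is a hypothesis of the global correspondence of Bonini-Espinar-Qing \cite{BEQ} and Bonini-Qing-Zhu \cite{BQZ}. It is known for non-negative scalar curvature by the Liouville theorem of Schoen-Yau \cite{SY} (see Deng \cite{D} for recent work), and under volume growth or integral curvature conditions by Ma-Qing \cite{MQ}. The topological results of Guan-Lin-Wang \cite{GLW} and Chang-Hang-Yang \cite{CHY} on the Schouten tensor also concern positive scalar curvature. Our criterion asks for two non-negative eigenvalues of $A$, and allows negative scalar curvature. Its proof applies Morse theory, in the spirit of Andreotti-Frankel \cite{AF}, to height functions of the kind used in \cite{I}, and yields a form of Banchoff's spherical two-piece property \cite{Ba}.

Finally, we apply these results to complete hypersurfaces in $H^{n+1}$, and state what remains unproved.

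\section{The dual of a conformally flat manifold}\label{sec:dual}
All manifolds are connected and of dimension $n\ge3$. For a Riemannian metric $g$ with scalar curvature $S_g$, the Schouten tensor is
\[
 A=\frac1{n-2}\left(\Ric_g-\frac{S_g}{2(n-1)}g\right).
\]
We write $\hat A$ for the associated endomorphism and $\lambda_1\ge\dots\ge\lambda_n$ for its eigenvalues, and we set $(a\wedge b)(v):=\inner bv a-\inner av b$. If $g$ is conformally flat, then $A$ is a Codazzi tensor and the curvature tensor is
\begin{equation}\label{eq:curv}
 R(X,Y)=X\wedge\hat AY+\hat AX\wedge Y.
\end{equation}

Let $\E$ be a vector bundle of rank $n$ over $M^n$, with a positive definite inner product and a metric connection $D$ of curvature $R^D$. For bundle homomorphisms $\phi,\zeta:TM^n\to\E$, we set
\begin{align*}
 d^D\phi(X,Y)&:=D_X\phi(Y)-D_Y\phi(X)-\phi([X,Y]),\\
 (\phi\odot\zeta)(X,Y)&:=\phi(X)\wedge\zeta(Y)+\zeta(X)\wedge\phi(Y).
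\end{align*}

\begin{defi}[\cite{SUY1}, \cite{LUY}]
The data $(M^n,\E,\inner{~}{~},D,\phi)$ form a {\em coherent tangent bundle\/} if $d^D\phi=0$. A point is {\em regular\/} if $\phi$ is bijective there, and {\em singular\/} otherwise. A {\em GCF-manifold\/} is a coherent tangent bundle whose regular set is dense and on which $g:=\phi^*\inner{~}{~}$ is conformally flat. On its regular set we put
\[
 \check\phi:=\phi\circ\hat A,\qquad \check g:=\check\phi^*\inner{~}{~}.
\]
A regular point is {\em parabolic\/} if $A$ is degenerate there. The GCF-manifold is {\em admissible\/} if the non-parabolic regular points are dense and $\check\phi$ extends smoothly to $M^n$.
\end{defi}

We say that $\zeta$ is a {\em dual\/} of $\phi$ if
\begin{equation}\label{eq:dual}
 d^D\phi=d^D\zeta=0,\quad
 \inner{\phi(X)}{\zeta(Y)}=\inner{\phi(Y)}{\zeta(X)},\quad
 \phi\odot\zeta=R^D.
\end{equation}
This relation is symmetric in $\phi$ and $\zeta$. In the terminology of \cite{LUY}, it defines a frontal bundle satisfying the Gauss equation of the lightcone. On the regular set of a GCF-manifold, $\phi$ identifies $D$ with the Levi-Civita connection of $g$. So $\check\phi$ is a dual of $\phi$ there, by \eqref{eq:curv} and the Codazzi equation.

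\begin{defi}
Let $J:=\det\phi$ with respect to local frames. A singular point $p$ is {\em non-degenerate\/} if $dJ_p\neq0$. It is {\em tame\/} if one of the following holds:
\begin{enumerate}
\item[(a)] $\rank\phi_p\ge3$,
\item[(b)] every $C^\infty$-function germ at $p$ which vanishes at the non-degenerate singular points near $p$ is a $C^\infty$-multiple of $J$.
\end{enumerate}
\end{defi}

Non-degenerate singular points satisfy (b), by Hadamard's lemma. For other tame points, see Remark~\ref{rmk:generic}.

\begin{thm}\label{thm:ext}
Let $(M^n,\E,\inner{~}{~},D,\phi)$ $(n\ge3)$ be a GCF-manifold. Then $\check\phi$ extends smoothly across each tame singular point. If all singular points are tame, the following assertions hold.
\begin{enumerate}
\item The extension $\check\phi$ is the unique dual of $\phi$. The GCF-manifold is admissible if and only if its non-parabolic regular points are dense.
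\item If $M^n$ is $1$-connected, the GCF-manifold is induced by a spacelike frontal $x:M^n\to Q^{n+1}_+$, unique up to Lorentz transformations. That is, there are a map $y:M^n\to Q^{n+1}_-$ and an identification $\E=\{x,y\}^\perp$ under which $D$ is the induced connection and
\begin{equation}\label{eq:xy}
 \inner xy=1,\qquad dx=\phi,\qquad dy=\check\phi .
\end{equation}
\item If $A$ has rank at least three on a dense set, then $\phi$ is the unique dual of $\check\phi$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:singular}. In case (2), $f:=(x-y)/\sqrt2$ is a frontal in $H^{n+1}$, and its unit normal $\nu:=(x+y)/\sqrt2$ is a spacelike frontal in $S^{n+1}_1$. Thus all the objects of \cite{LUY} are obtained without assuming admissibility. The rank in (a) cannot be lowered for any $n$:

\begin{ex}\label{ex:rank2}
On $M^n=\C\times\R^{n-2}$, with coordinates $z=u^1+\sqrt{-1}u^2$ and $u^3,\dots,u^n$, let $r:=|z|$ and $\mu:=r^4$. Let $\E$ be the trivial bundle with orthonormal frame $e_1,\dots,e_n$. With $i\in\{1,2\}$, $a\in\{3,\dots,n\}$ and $\mu_i=\partial\mu/\partial u^i$, we set
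\[
 \phi(\partial_i)=e_i,\quad \phi(\partial_a)=\mu e_a,\quad
 De_i=\sum_a\mu_i\,du^a\,e_a,\quad De_a=-\sum_i\mu_i\,du^a\,e_i .
\]
Then $d^D\phi=0$, and $\phi$ has rank two on the singular set $\{z=0\}$. The metric $\mu^{-2}g=|z^{-4}dz|^2+\sum(du^a)^2$ is flat. Hence this is a real analytic GCF-manifold, and
\[
 A=-\frac{\Hess\mu}{\mu}+\frac{|\nabla\mu|^2}{2\mu^2}\,g .
\]
The eigenvalues of $\hat A$ are $-4/r^2$ in the radial direction, $4/r^2$ in the angular direction, and $-8/r^2$ in the directions $\partial_a$. There are no parabolic points, but $|\check\phi(\partial_r)|=4/r^2$ is unbounded. So $\phi$ has no dual near $z=0$, and is not induced by any spacelike frontal in $Q^{n+1}_+$.
\end{ex}

Now let $(M^n,g)$ be a $1$-connected conformally flat Riemannian manifold, so that $\E=TM^n$ and $\phi$ is the identity. With $x$ and $y$ as in \eqref{eq:xy}, we define the {\em Gauss maps\/} $G_\pm:M^n\to S^n\subset\R^{n+1}$ by
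\[
 x=x^0\,(1,G_+),\qquad y=y^0\,(1,G_-)\qquad(x^0>0>y^0).
\]
Then
\[
 g=(x^0)^2G_+^*g_{S^n},\qquad \check g=(y^0)^2G_-^*g_{S^n}.
\]
So $G_+$ is the developing map of $g$. If there are no parabolic points, $G_-$ is a local diffeomorphism, and is the developing map of $\check g$.

\begin{thm}\label{thm:global}
Let $(M^n,g)$ $(n\ge3)$ be a complete $1$-connected conformally flat manifold whose sectional curvature is bounded from below. Suppose that there are no parabolic points, and let $k$ be the number of positive eigenvalues of $A$.
\begin{enumerate}
\item If $k=0$, then $M^n$ is diffeomorphic to $\R^n$, and $G_\pm$ are embeddings with disjoint images.
\item If $k=1$, then $G_+$ is not injective. If the sectional curvature is also bounded from above, $M^n$ is diffeomorphic to $\R^n$.
\item If $k\ge2$, then $G_\pm$ are embeddings, and $G_+(M^n)$ is dense in $S^n$ and contained in $G_-(M^n)$. Moreover, $M^n$ carries a proper non-negative Morse function with exactly two critical points, of indices $0$ and $k$. In particular, $M^n$ is homotopy equivalent to $S^k$.
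\end{enumerate}
\end{thm}

It should be noted that $\check g$ is not assumed to be complete.

\begin{cor}\label{cor:closed}
Let $(M^n,g)$ $(n\ge3)$ be a closed conformally flat manifold without parabolic points, and let $k$ be as above. If $k\le1$, the universal covering of $M^n$ is diffeomorphic to $\R^n$. If $k\ge2$, then $M^n$ is conformally the quotient of a dense domain of $S^n$, homotopy equivalent to $S^k$, by a group of M\"obius transformations. In that case $(M^n,\check g)$ is conformally diffeomorphic to $(M^n,g)$.
\end{cor}

For instance, the universal covering of $(S^1\times S^{n-1})\#(S^1\times S^{n-1})$ has $(n-1)$-st homology of infinite rank. So the dual of every conformally flat metric on this manifold has singular points. We prove Theorem~\ref{thm:global} and Corollary~\ref{cor:closed} in Section~\ref{sec:hyperbolic}, using the following result of Section~\ref{sec:height}, where parabolic points are allowed.

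\begin{thm}\label{thm:liouville}
Let $(M^n,g)$ $(n\ge3)$ be a complete $1$-connected conformally flat manifold whose sectional curvature is bounded from below. Suppose that $\lambda_j\ge0$ on $M^n$ for some $j\ge2$. Then $G_+$ is injective, and its image meets every open round ball of $S^n$ in a non-empty connected set. Moreover, $\pi_i(M^n)=0$ for $i<j$.
\end{thm}

\begin{ex}\label{ex:product}
For $2\le k\le n-1$, the product $S^k\times H^{n-k}$ is conformally flat, and $\hat A$ has the eigenvalues $1/2$ and $-1/2$ with multiplicities $k$ and $n-k$. Together with $H^n$, $\R\times H^{n-1}$ and $S^n$, these realize every value of $k$ in Theorem~\ref{thm:global}. The scalar curvature $(n-1)(2k-n)$ is negative for $k<n/2$. The developing map of $\R\times H^{n-1}$ is an infinite covering of $S^n\setminus S^{n-2}$, so Theorem~\ref{thm:liouville} fails for $j=1$.
\end{ex}

\section{Frontal bundles at singular points}\label{sec:singular}
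We use the realization theorem in the following form.

\begin{fact}[{\cite[Theorem 3.8]{LUY}}]\label{fact:real}
If $M^n$ is $1$-connected and $\zeta$ is a dual of $\phi$, there are maps $x:M^n\to Q^{n+1}_+$ and $y:M^n\to Q^{n+1}_-$, unique up to Lorentz transformations, such that $\inner xy=1$, $\E=\{x,y\}^\perp$, $dx=\phi$, $dy=\zeta$, and
\begin{equation}\label{eq:gauss}
 de(X)=D_Xe-\inner{\zeta(X)}e\,x-\inner{\phi(X)}e\,y
\end{equation}
for every section $e$ of $\E$.
\end{fact}

Indeed, these formulas define a metric connection on $\R x\oplus\E\oplus\R y$, whose flatness is equivalent to \eqref{eq:dual}.

The next lemma is a linear analogue of the classical fact that the Gauss equation determines a shape operator of rank at least three up to sign (cf.\ Thomas \cite{Th}).

\begin{lem}\label{lem:inj}
Let $\phi,\zeta:T_pM^n\to\E_p$ be linear maps. If $\rank\phi\ge3$ and $\phi\odot\zeta=0$, then $\zeta=0$.
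\end{lem}
\begin{proof}
We have $\phi(X)\wedge\zeta(Y)=\phi(Y)\wedge\zeta(X)$ for all $X,Y$. If $\phi(X)=0$, then $\zeta(X)$ is parallel to every $\phi(Y)$, so it vanishes. If $\phi(X)\ne0$, then $\phi(X)\wedge\phi(Y)\wedge\zeta(X)=0$ for all $Y$. Since the rank is at least three, $\zeta(X)=c_X\phi(X)$ for some $c_X\in\R$. Choose $Y,Z$ such that $\phi(X),\phi(Y),\phi(Z)$ are independent. Then $c_X+c_Y=c_Y+c_Z=c_Z+c_X=0$, and so $c_X=0$.
\end{proof}

\begin{lem}\label{lem:pole}
On a GCF-manifold, $\beta:=J\check\phi$ extends smoothly across the singular set, and it vanishes at each non-degenerate singular point.
\end{lem}
\begin{proof}
We work with local frames, orthonormal for $\E$. On the regular set, $S:=\check\phi\circ\phi^{-1}$ satisfies
\[
 (\mathrm{id}\odot S)(a,b)=R^D(\phi^{-1}a,\phi^{-1}b)\qquad(a,b\in\E).
\]
By Lemma~\ref{lem:inj}, the entries of $S$ are constant linear combinations of the components of the right-hand side. By Jacobi's identity, each $2\times2$ minor of $\phi^{-1}$ is $\pm1/J$ times an $(n-2)\times(n-2)$ minor of $\phi$. Hence $JS$ and $\beta=JS\circ\phi$ extend smoothly.

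By \eqref{eq:dual}, the identities
\[
 dJ\wedge\beta=J\,d^D\beta,\qquad \phi\odot\beta=JR^D,\qquad
 \inner{\phi(X)}{\beta(Y)}=\inner{\phi(Y)}{\beta(X)}
\]
hold on the regular set, and so everywhere by continuity. Let $p$ be a non-degenerate singular point. The first identity gives $\beta_p=dJ_p\otimes b$ for some $b\in\E_p$. Since $dJ_p\ne0$, the kernel of $\phi_p$ is a line. As $\Ker dJ_p$ has dimension $n-1\ge2$, it contains a vector $X$ with $\phi(X)\neq0$. Take $Y$ with $dJ_p(Y)=1$. The other two identities give $\phi(X)\wedge b=0$ and $\inner{\phi(X)}b=0$. Therefore $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Suppose that $p$ satisfies (a). By Lemma~\ref{lem:inj}, $L:\zeta\mapsto\phi\odot\zeta$ is an injective homomorphism of vector bundles near $p$. So $(L^*L)^{-1}L^*R^D$ is smooth near $p$, and it equals $\check\phi$ on the regular set. If $p$ satisfies (b), each component of $\beta$ is a smooth multiple of $J$ by Lemma~\ref{lem:pole}, and $\check\phi=\beta/J$ again extends.

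When all singular points are tame, $\zeta=\check\phi$ satisfies \eqref{eq:dual} on $M^n$ by continuity. By Lemma~\ref{lem:inj}, a homomorphism of rank at least three on a dense set has at most one dual. Applying this to $\phi$ and to $\check\phi$, we get (1) and (3). Assertion (2) follows from Fact~\ref{fact:real}.
\end{proof}

\begin{rmk}\label{rmk:generic}
Condition (b) also holds if $J$ is a unit times $q:=u_1^2-u_2^2-u_3^2$ in some coordinates $(u_1,\dots,u_n)$. In fact, by Malgrange's division theorem any germ is of the form $Fq+au_1+b$, where $a$ and $b$ do not depend on $u_1$. If the germ vanishes at $u_1=\pm(u_2^2+u_3^2)^{1/2}\ne0$, then $a=b=0$.

The Jacobian of a generic Lagrangian map has non-zero differential at points of corank one, and has this form at points of corank two. Points of corank $r\ge3$ occur generically only for $n\ge r(r+1)/2$, and then $n-r\ge3$. Thus all singular points of these generic types are tame.
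\end{rmk}

\section{Height functions and the Gauss maps}\label{sec:height}
In this section, $(M^n,g)$ is complete, $1$-connected and conformally flat, and its sectional curvature is bounded from below. For $v\in\Lor^{n+2}$, we define the {\em height functions}
\[
 h_v:=-\inner vx,\qquad \check h_v:=\inner vy .
\]
By \eqref{eq:gauss}, $\Hess x=-A\,x-g\,y$. Also $v=\check h_v\,x-h_v\,y-dx(\nabla h_v)$. Hence
\begin{equation}\label{eq:height}
 \Hess h_v=\check h_v\,g-h_vA,\qquad
 |\nabla h_v|^2=\inner vv+2h_v\check h_v .
\end{equation}
For $\xi\in S^n$ and $v=(1,\xi)$, we denote these functions by $h_\xi$ and $\check h_\xi$. Then
\begin{equation}\label{eq:hxi}
 h_\xi=x^0(1-G_+\cdot\xi)\ge0,\qquad \check h_\xi=|y^0|(1-G_-\cdot\xi)\ge0 .
\end{equation}
They have no common zero, since $\inner xy=1$ implies $G_+\ne G_-$ at each point.

\begin{lem}\label{lem:crit}
\begin{enumerate}
\item The critical set of $h_\xi$ is the disjoint union of $G_+^{-1}(\xi)$ and $G_-^{-1}(\xi)$. The Hessian is a positive multiple of $g$ on the former, and of $-A$ on the latter.
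\item Let $\inner vv=1$. Then $|\nabla h_v|=1$ wherever $h_v=0$. At a point where $\lambda_j\ge0$, $h_v\geq0$ and $|\nabla h_v|\le1/2$, we have $h_v>0$, and $\Hess h_v\le-g/(4h_v)$ on a $j$-dimensional subspace.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) and the first claim of (2) follow from \eqref{eq:height} and \eqref{eq:hxi}. At a point as in (2), $2h_v\check h_v\le-3/4$. So $h_v>0$ and $\check h_v\le-1/(4h_v)$. We then restrict $\Hess h_v$ to a $j$-dimensional subspace on which $A\ge0$.
\end{proof}

\begin{fact}[\cite{GW}; \cite{Sh}, \cite{Ta}]\label{fact:rho}
A complete Riemannian manifold with sectional curvature bounded from below has a proper $C^\infty$-function $\rho\ge1$ such that $|\nabla\rho|\le C_0$ and $\Hess\rho\le C_0g$ for some constant $C_0$. If the sectional curvature is bounded, one can also require $\Hess\rho\ge-C_0g$.
\end{fact}

The first statement is the Greene-Wu smoothing of $\sqrt{1+d(p_0,\cdot)^2}$, combined with the Hessian comparison theorem. We also recall that Morse functions are dense in the strong $C^2$-topology.

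\begin{prop}\label{prop:lefschetz}
Suppose that $\lambda_j\ge0$ on $M^n$ for some $j\ge1$. Let $B\subset S^n$ be an open round ball, and $W:=G_+^{-1}(B)$. For $0\le i<j$, every continuous map $\gamma:(D^i,\partial D^i)\to(M^n,W)$ is homotopic, as a map of pairs, to a map into $W$. In particular, $W$ is non-empty, and it is connected if $j\ge2$.
\end{prop}
\begin{proof}
Choose $v$ with $\inner vv=1$ such that $B=\{\xi\,;\,\inner v{(1,\xi)}>0\}$, and put $h:=h_v$. Then $W=\{h<0\}$. We may assume that $\gamma$ is smooth. Take $\rho$ as in Fact~\ref{fact:rho}, set $C_1:=C_0+1$, and fix a number $c$ larger than the maximum of $|h|+\rho+1$ on $\gamma(D^i)$. Choose $\epsilon\in(0,1)$ with
\[
 \epsilon C_1<\min\left\{\frac12,\frac1{4c}\right\}.
\]
We perturb $\rho$ to a function $\tilde\rho$ such that
\[
 |\tilde\rho-\rho|\le1,\qquad |\nabla\tilde\rho|\le C_1,\qquad \Hess\tilde\rho\le C_1g,
\]
and such that $\Phi:=h+\epsilon\tilde\rho$ is a Morse function. Then $\Phi<c$ on $\gamma(D^i)$, and
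\[
 K:=\{h\ge0,\ \Phi\le c\}
\]
is compact. At a critical point of $\Phi$ in $K$, we have $|\nabla h|\le1/2$ and $0\le h\le c$. By Lemma~\ref{lem:crit} (2),
\[
 \Hess\Phi\le\left(-\frac1{4c}+\epsilon C_1\right)g<0
\]
on a $j$-dimensional subspace. So the finitely many critical points in $K$ have index at least $j$.

Consider the flow of $-\nabla\Phi/\sqrt{1+|\nabla\Phi|^2}$, which is complete. On $\{h=0\}$, we have $g(\nabla h,\nabla\Phi)\ge1-\epsilon C_1>0$. Hence a trajectory which has entered $W$ never leaves it. A trajectory which starts in $\{\Phi<c\}$ and never enters $W$ stays in $K$, and so converges to a critical point in $K$. The stable manifolds of these critical points have codimension at least $j>i$. By transversality, a small perturbation of $\gamma$ misses them, and still maps $D^i$ into $\{\Phi<c\}$ and $\partial D^i$ into $W$. Each point of its image then enters the open set $W$ in finite time. By compactness, one time works for all these points, and the flow gives the required homotopy.

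The last statement consists of the cases $i=0$ and $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $p\in M^n$, and let $U$ be a neighborhood of $p$ on which $G_+$ is a diffeomorphism. Take a round ball $B$ containing $G_+(p)$ whose closure lies in $G_+(U)$. Then $U\cap G_+^{-1}(B)$ is relatively compact in $U$, so it is both open and closed in $G_+^{-1}(B)$. By Proposition~\ref{prop:lefschetz}, it is the whole of $G_+^{-1}(B)$. Thus $p$ is the only preimage of $G_+(p)$, and $G_+$ is injective.

The assertion on round balls is now a restatement of the last part of the proposition. Finally, for the ball $B$ just chosen, $W=G_+^{-1}(B)$ is contractible. So $\pi_i(M^n)\cong\pi_i(M^n,W)=0$ for $1\le i<j$.
\end{proof}

We also need the blow-up of the conformal factor at the boundary. This is known more generally (cf.\ \cite[Proposition 8.1]{CHY}), but it has a short proof in our setting.

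\begin{lem}\label{lem:proper}
Suppose that $\lambda_1\ge0$ and that $G_+$ is injective, and set $\Omega:=G_+(M^n)$. Then $x^0$ is proper, and so is $h_\xi$ for each $\xi\in\Omega$.
\end{lem}
\begin{proof}
We may assume that $M^n$ is non-compact. Take a round ball $B$ with closure in $\Omega$, and let $h=h_v$ be as in the proof of Proposition~\ref{prop:lefschetz}. Then $h>0$ outside a compact set. Suppose that the lower limit $c\ge0$ of $h$ at infinity is finite.

Given $\delta\in(0,1/4)$, there is a point $p_0$ such that $h(p_0)<c+\delta/2$, and $h>\max\{0,c-\delta/2\}$ on the closed unit ball about $p_0$. On this ball, $h+\delta\,d(p_0,\cdot)^2$ attains its minimum at an interior point $q$, and $0<h(q)<c+1$. By the Hessian comparison theorem and Calabi's trick, $d(p_0,\cdot)^2$ has a smooth upper support function at $q$ with gradient of length at most $2$ and Hessian at most $C_2g$. Here $C_2$ depends only on the lower curvature bound. So $|\nabla h|\le2\delta$ and $\Hess h\ge-\delta C_2g$ at $q$. For $\delta C_2<1/(4(c+1))$, this contradicts Lemma~\ref{lem:crit} (2) with $j=1$.

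Hence $h\to\infty$ at infinity. Since $|h|$ is at most a constant multiple of $x^0$, the function $x^0$ is proper. If $\xi\in\Omega$, then $G_+$ stays away from $\xi$ outside a compact set, so $h_\xi$ is proper by \eqref{eq:hxi}.
\end{proof}

\section{Non-singular duals and hypersurfaces in $H^{n+1}$}\label{sec:hyperbolic}
\begin{proof}[Proof of Theorem \ref{thm:global}]
(1) Let $k=0$. By \eqref{eq:curv} the sectional curvature is negative, so $M^n$ is diffeomorphic to $\R^n$. By \eqref{eq:height} and \eqref{eq:hxi}, each $h_\xi$ has positive definite Hessian, and hence at most one critical point. By Lemma~\ref{lem:crit} (1), the sets $G_+^{-1}(\xi)$ and $G_-^{-1}(\xi)$ contain at most one point in total.

(2) Let $k=1$, and suppose that $G_+$ is injective. Its image is dense by Proposition~\ref{prop:lefschetz}, and $G_-$ is an open map. So there is a point $\xi\in G_+(M^n)\cap G_-(M^n)$. By Lemmas \ref{lem:crit} and \ref{lem:proper}, $h_\xi$ is a proper non-negative Morse function with exactly one critical point of index $0$, at least one of index $1$, and none of higher index. Then $M^n$ is homotopy equivalent to a non-trivial wedge of circles, a contradiction.

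Suppose now that the curvature is bounded. The function $h:=x^0$ is the height function of $v=(1,0,\dots,0)$, and $h\check h_v\ge1/2$ by \eqref{eq:height}. On the $(n-1)$-dimensional sum of the negative eigenspaces of $\hat A$, we have
\[
 \Hess(h^2)=2\,dh\otimes dh+2h\check h_v\,g-2h^2A\ge g .
\]
Take $\rho$ as in the second part of Fact~\ref{fact:rho}. For small $\epsilon>0$, a Morse perturbation of $h^2+\epsilon\rho$ is proper, is bounded from below, and has only critical points of index $0$ or $1$. As there are no $2$-handles, the first homology of each regular sublevel set injects into $H_1(M^n)=0$. So each component of such a set is a closed disc. Thus $M^n$ is a union of closed discs, each contained in the interior of the next, and it is diffeomorphic to $\R^n$.

(3) Let $k\ge2$. By Theorem~\ref{thm:liouville}, $G_+$ is a diffeomorphism onto a dense domain $\Omega$, which is $1$-connected because $M^n$ is. We set $M':=G_-^{-1}(\Omega)$, and show that $G_-:M'\to\Omega$ is bijective.

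First, $M'$ is non-empty and connected. In fact, $M^n$ is covered by open sets $U$ which $G_-$ maps diffeomorphically onto round balls. By Theorem~\ref{thm:liouville}, $U\cap M'$ is connected and dense in $U$. A partition of $M'$ into two non-empty open sets would therefore give such a partition of $M^n$.

Next, we show that $G_-:M'\to\Omega$ lifts paths. Let $\xi(t)$ $(0\le t\le1)$ be a smooth path in $\Omega$, and let $q(t)$ $(0\le t<t_0)$ be a lift, so that $G_-(q(t))=\xi(t)$. We set
\[
 m(t):=h_{\xi(t)}(q(t)).
\]
By Lemma~\ref{lem:crit} (1), $q(t)$ is a critical point of $h_{\xi(t)}$. So \eqref{eq:hxi} gives
\[
 |m'(t)|\le x^0(q(t))\,|\xi'(t)| .
\]
Let $K\subset M^n$ be the preimage under $G_+$ of a compact neighborhood of the path in $\Omega$. It is compact, and there is $\delta>0$ such that $1-G_+\cdot\xi(t)\ge\delta$ outside $K$ for all $t$. Hence
\[
 x^0(q(t))\le\max_Kx^0+\frac{m(t)}\delta .
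\]
By Gronwall's inequality $m$ is bounded, and so is $x^0(q(t))$. By Lemma~\ref{lem:proper}, $q(t)$ stays in a compact set. Since $G_-$ is a local diffeomorphism, the lift extends to $t_0$.

Thus $G_-:M'\to\Omega$ is a connected covering of a $1$-connected manifold, and so it is bijective. In particular $\Omega\subset G_-(M^n)$. If two distinct points of $M^n$ had the same image under $G_-$, the images of disjoint neighborhoods would share a point of the dense set $\Omega$, which is impossible. Hence $G_-$ is injective on $M^n$.

Finally, let $\xi\in\Omega$. By Lemmas \ref{lem:crit} and \ref{lem:proper}, $h_\xi$ is a proper non-negative Morse function. Its only critical points are $G_+^{-1}(\xi)$, of index $0$, and $G_-^{-1}(\xi)$, of index $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Theorem~\ref{thm:global} applies to the universal covering $\tilde M^n$, and only the case $k\ge2$ needs further argument. The pair $(-y,-x)$ realizes $\check g$, which is also a Riemannian metric on the closed manifold $M^n$ and has the same Schouten tensor. So the theorem applies to $\check g$ as well, with $G_+$ and $G_-$ interchanged. Hence
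\[
 G_+(\tilde M^n)=G_-(\tilde M^n)=:\Omega .
\]
By the uniqueness in Fact~\ref{fact:real}, each deck transformation acts on $x$ and $y$ through one Lorentz transformation. These transformations form a M\"obius group $\Gamma$ with $M^n=\Omega/\Gamma$. Moreover, $T:=G_+^{-1}\circ G_-$ commutes with the deck transformations, and descends to a diffeomorphism of $M^n$. Since $G_+\circ T=G_-$, the metric $T^*g$ is conformal to $\check g$.
\end{proof}

The following consequence covers the range between the hypersurfaces of Epstein \cite{E} $(k=0)$ and those of Currier \cite{C} $(k=n)$.

\begin{cor}
Let $f:M^n\to H^{n+1}$ $(n\ge3)$ be a complete $1$-connected immersed hypersurface. Suppose that its principal curvatures satisfy $\kappa_i\ne-1$ and $|\kappa_i-1|\ge\epsilon$ for a constant $\epsilon>0$, and let $k$ be the number of those with $|\kappa_i|>1$. If $k\le1$, then $M^n$ is diffeomorphic to $\R^n$. If $k\ge2$, then $M^n$ is homotopy equivalent to $S^k$ and $f$ is proper. The two hyperbolic Gauss maps are both injective if and only if $k\neq1$.
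\end{cor}
\begin{proof}
Let $\nu$ be the unit normal, and set $x:=(f+\nu)/\sqrt2$ and $y:=(\nu-f)/\sqrt2$. Then $G_\pm$ are the hyperbolic Gauss maps of $f$. In the $i$-th principal direction,
\[
 \sqrt2\,dx=(1-\kappa_i)\,df,\qquad \sqrt2\,dy=-(1+\kappa_i)\,df .
\]
So $g=\inner{dx}{dx}$ is complete and conformally flat, and $\hat A$ has the eigenvalues $(\kappa_i+1)/(\kappa_i-1)$. They are bounded and non-zero, and are positive exactly when $|\kappa_i|>1$. We now apply Theorem~\ref{thm:global}. For $k\ge2$, the properness of $f$ follows from Lemma~\ref{lem:proper} and $\sqrt2f^0=x^0-y^0>x^0$.
\end{proof}

\begin{rmk}
For $2\le k\le n-3$, the manifold in Theorem~\ref{thm:global} is homeomorphic to $S^k\times\R^{n-k}$. In fact, it is diffeomorphic to the interior of a sublevel set of $h_\xi$ consisting of a $0$-handle and a $k$-handle. The image of this set in $S^n$ is a regular neighborhood of a piecewise linear $k$-sphere. By Zeeman \cite{Z}, such a sphere of codimension at least three is unknotted.
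\end{rmk}

\begin{rmk}
Three questions are not settled here. We do not know whether the curvature bounds in Theorems \ref{thm:global} and \ref{thm:liouville} can be dropped; on closed manifolds they are automatic. For $k\ge2$, we have not shown that $M^n$ is diffeomorphic to $S^k\times\R^{n-k}$. For $k=1$, we do not know whether $G_+$ is always a covering of its image, as it is for $\R\times H^{n-1}$.
\end{rmk}

\end{document}
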